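# Codes for Bounded-Length Tandem Duplication and Edit Errors: Capacity and a Sharp Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

Known codes that correct both edits and arbitrarily many tandem duplications of length at most $k$ require $k\le3$, because they rely on every word having a unique duplication root. This paper treats general $k$. We replace the root by an invariant with values in a free group. This gives polynomial-time codes that correct any number of duplications and deduplications of length at most $k$, together with a linear number of edits. Over an alphabet of size $q$, their rate is $\log(q-\log k)-o(1)$ as $q-\log k\to\infty$. We prove a matching upper bound that holds even if only duplications occur. We also find the exact length at which the channel with duplications and deduplications becomes useless. For $q\ge4$, its capacity is at least $1/10$ bits/symbol if $k<5\cdot2^{q-3}$. For every larger $k$, only a bounded number of messages can be stored, whatever the block length. For DNA, the capacity is therefore positive exactly when $k\le9$.

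## I. Introduction

Data stored in DNA is exposed to replication errors that expand or contract repeats, as well as to point mutations. A *tandem duplication* replaces a substring $u$ by $uu$, and a *deduplication* does the reverse. We study channels in which the length of $u$ is at most $k$ and the number of such errors is unlimited.

For $k\le3$, every word has a unique repeat-free ancestor, called its root. Jain et al. [1] used roots to construct codes for duplications, which were studied further in [2], [3]. Tang and Farnoud [4] showed that a substitution changes the root only locally, and constructed codes that also correct one substitution. Tang et al. [5] extended this to any fixed number of edits without loss of asymptotic rate. For $k\ge4$, roots are not unique and the descendants of a word need not form a regular language. Correcting substitutions together with duplications of an arbitrary bounded length was posed as an open problem in [4]. We are not aware of an earlier solution for any $k\ge4$.

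We prove two main results. The first (Theorem 10) determines the zero-error capacity to be
$$\log(q-\log k)+o(1)\qquad\text{as } q-\log k\to\infty,$$
uniformly in $q$ and $k$. Logarithms are in base 2. Thus, to first order, doubling the duplication length costs one alphabet symbol. The formula holds for duplications alone and for the channel of [4]. It is achieved by efficient codes that also correct deduplications and a linear number of edits.

The second result (Theorem 14) is exact for every $q\ge3$. Let
$$k_3=6,\qquad k_q=5\cdot2^{q-3}\quad(q\ge4).$$
For $k<k_q$, our codes have positive rate, with limiting rate $1/5$ bits/symbol for DNA. For $k\ge k_q$, duplications and deduplications of length at most $k$ can simulate those of every length. In that range, every function of words that is unchanged by duplications takes only finitely many values, so no analogue of the root can support a positive rate.

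The second result is also a sharp form of the theorem of Green and Rees [6] that the monoid defined by all relations $uu=u$, the *free band*, is finite. The relations with $|u|\le k_q$ define the free band, while those with $|u|<k_q$ define a monoid of exponential growth. Cirpons and Mitchell [7] remark that it is unclear how to find a finite presentation of the free band on five or more generators. Relations of bounded length were studied as rewriting rules by Leupold [8].

The paper is organized as follows. Section II gives notation and background. Section III constructs the invariant and studies confusability. Section IV presents the codes and determines the capacity. Section V establishes the threshold, and Section VI concludes.

## II. Notation and Preliminaries

Let $\Sigma_q=\{0,\dots,q-1\}$ with $q\ge3$, and let $\Lambda$ be the empty word. The set of symbols occurring in $x$ is $\operatorname{alph}(x)$. A word is *full* if it contains every symbol of $\Sigma_q$.

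A *$\le k$-TD* transforms $xuy$ into $xuuy$, where $|u|\le k$. Words obtained from a word by $\le k$-TDs are its *descendants*. An *edit* is a substitution, insertion, or deletion of one symbol. We write $x\equiv_k x'$ if $x'$ can be obtained from $x$ by $\le k$-TDs and their inverses. We write $x\sim x'$, and call the words *equivalent*, if $x\equiv_kx'$ for some $k$. Both relations are compatible with concatenation.

The rate of a code $\mathcal C\subseteq\Sigma_q^n$ is $\frac1n\log|\mathcal C|$. We consider three capacities, each a supremum of asymptotic rates with $q$ and $k$ fixed:

- $C_D(q,k)$ is taken over codes correcting any number of $\le k$-TDs.
- $C_R(q,k)$ is taken over codes correcting any number of $\le k$-TDs and deduplications of length at most $k$.
- $C_E(q,k)$ is taken over families that also correct $\delta n$ edits for some $\delta>0$, with errors in any order, and have polynomial-time encoders and decoders.

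Clearly $C_E\le C_R\le C_D$. The capacity for $\le k$-TDs and any fixed number of substitutions lies between $C_E$ and $C_D$.

We use the following standard facts [6], [9, Ch. 2].

**(B1)** Equivalent words have the same alphabet, first symbol, and last symbol. For each symbol $a$ occurring in them, their prefixes before the first $a$ are equivalent, and so are their suffixes after the last $a$.

**(B2)** If $x\ne\Lambda$, and $pa$ and $bs$ are the shortest prefix and suffix of $x$ with alphabet $\operatorname{alph}(x)$, where $a,b$ are symbols, then $x\sim pabs$.

**(B3)** The number of $\sim$-classes is finite. Including the class of $\Lambda$, it is $160$ for $q=3$ and $332{,}381$ for $q=4$.

Let $\ell(x)$ be the least length of a word equivalent to $x$, and call $x$ *shortest* if $|x|=\ell(x)$. Substrings of shortest words are shortest. Let $f(r)$ be the maximum of $\ell(x)$ over words with at most $r$ distinct symbols. Then $f(r)\ge r$, $f(1)=1$, and $f(2)=3$.

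Shortest words are studied in [7], [10]. We include a proof of what we need. An *$(r,h,\mu)$-family* is a set of pairwise inequivalent words of length $h$ with $\ell\ge\mu$, all having the same alphabet of size $r$, the same first symbol, and the same last symbol.

**Lemma 1.** *Let $r\ge2$. An $(r,h,\mu)$-family of size $M$ yields an $(r+1,2h+2,2\mu+2)$-family of size $M^2$. Moreover, $f(r+1)=2f(r)+2$, so $f(r)=5\cdot2^{r-2}-2$.*

*Proof:* Let $a\ne b$ belong to an alphabet $A$ of size $r+1$. By renaming symbols, make a copy $P$ of the family over $A\setminus\{a\}$ whose words end with $b$. Make a copy $S$ over $A\setminus\{b\}$ whose words do not start with $a$. By (B1), the words $pabs$ with $p\in P$ and $s\in S$ are pairwise inequivalent.

A word equivalent to $pabs$ has a prefix $p'a$ and a suffix $bs'$, with $p'\sim p$ and $s'\sim s$. If these overlap, then the last $b$ precedes the first $a$. Since $p'$ ends with $b$, these two symbols are adjacent. Hence $s'$ starts with $a$, contradicting (B1). The word therefore has length at least $2\mu+2$.

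Iterating from the $(2,3,3)$-family $\{aba\}$ gives $f(r)\ge5\cdot2^{r-2}-2$. The matching upper bound follows from (B2). ∎

In particular, $k_q=2f(q-2)+4$ for all $q\ge3$.

## III. Channels with Many $\le k$-TDs and Edits

We first find a quantity that duplications preserve and that edits change only slightly. We then give a condition under which two words have a common descendant.

A *span* of a word is an occurrence of a substring $zwz$, where $z$ is a symbol and $\operatorname{alph}(w)=\Sigma_q\setminus\{z\}$. We call $w$ its *interior*. No span contains another, so ordering spans by their first positions or by their last positions gives the same result.

The *cyclic spans* of $u$ are the spans of $uu$ that end in the second copy of $u$. To find them, write $u$ around a circle and, for each symbol $z$, take the gaps between consecutive occurrences of $z$ that contain all other symbols. A word that is not full has no cyclic spans.

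**Lemma 2.** *Up to equivalence of interiors, the list of spans of $xuuy$ is obtained from that of $xuy$ by inserting the cyclic spans of $u$ after the spans that end in $xu$.*

*Proof:* The spans ending in $xu$ are the same in both words. A span of $xuuy$ that ends in the second copy of $u$ starts at the previous occurrence of its last symbol, so it lies in $uu$.

Now suppose a symbol $a$ is appended to a word $v$. By (B1), the $\sim$-class of $v$ determines whether a span ends at this $a$, and it determines the class of the interior. Since $xuy'\sim xuuy'$ for every prefix $y'$ of $y$, the spans ending in $y$ agree. ∎

Let $\Gamma$ be a set of triples $(p,c,s)$, where $c$ is a nonzero symbol and $p,s$ are words. We call $\Gamma$ *admissible* if the words $pcs$ are pairwise inequivalent and every triple satisfies
$$\operatorname{alph}(p)=\operatorname{alph}(s)=\Sigma_q\setminus\{0,c\},\qquad \ell(p)+\ell(s)\ge k-3.\tag{1}$$

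Let $F$ be the free group generated by $\Gamma$. For $\gamma=(p,c,s)\in\Gamma$, label a span by $\gamma$ if its interior is equivalent to $pcs$, and by $\gamma^{-1}$ if its interior is equivalent to $s0p$. By (B1), no span receives two labels. Let $\Phi(x)\in F$ be the product of the labels of the spans of $x$ from left to right, ignoring unlabeled spans.

For $g\in F$, let $\|g\|$ be the least number of conjugates of generators and inverse generators whose product is $g$. The metric $d(g,g')=\|g'g^{-1}\|$ is invariant under multiplication on either side.

**Theorem 3.** *Let $\Gamma$ be admissible. If $y$ is obtained from $x$ by any number of duplications and deduplications of length at most $k$ and at most $t$ edits, then*
$$d(\Phi(x),\Phi(y))\le2(q+1)t.$$

*Proof:* We first show that $\le k$-TDs preserve $\Phi$. By Lemma 2, it suffices to show that the labels of the cyclic spans of $u$ multiply to $1$ whenever $|u|\le k$.

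Suppose that some cyclic span of $u$ has label $\gamma^{\pm1}$, where $\gamma=(p,c,s)$. By (B1), the circular word $u$ reads $p'ms'm'$. Here $p'\sim p$ and $s'\sim s$, the word $m$ begins and ends with $c$, and $m'$ begins and ends with $0$. By (1),
$$|m|+|m'|\le k-\ell(p)-\ell(s)\le3.$$
Hence $m\in\{c,cc\}$ and $m'\in\{0,00\}$.

A gap containing both $0$ and $c$ contains all of $p'$ or all of $s'$, and so is full. Thus no cyclic span is bounded by a symbol other than $0$ or $c$. There are exactly two cyclic spans, with interiors $p'ms'$ and $s'm'p'$. Their labels are $\gamma$ and $\gamma^{-1}$, which cancel.

Next, consider a word $vav'$, where $a$ is a symbol or $\Lambda$. At most $q+1$ of its spans lie in neither $v$ nor $v'$: at most two bounded by $a$, and at most one bounded by each other symbol. Therefore
$$\Phi(vav')=\Phi(v)\,g\,\Phi(v'),\qquad\|g\|\le q+1.$$
An edit changes only $a$, so it moves $\Phi$ by at most $2(q+1)$. The triangle inequality completes the proof. ∎

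**Example 4.** Let $q=4$, $k=9$, and $\Gamma=\{\gamma\}$ with $\gamma=(232,1,323)$. The word $x=0232132301$ has $\Phi(x)=\gamma$. Duplicating its first eight symbols gives
$$02321323\,\underline{02321323}\,01,$$
whose labels are $\gamma,\gamma^{-1},\gamma$. The duplication creates a second copy of the substring $2321323$, but it also creates a span that cancels that copy. Duplicating all ten symbols, which is not allowed for $k=9$, would give $\gamma^2$.

The next lemma will give the upper bound on the capacity. Its first step is a construction of Green and Rees [6]. Without the bound on the duplication length, the lemma follows from the confluence of duplication [11].

**Lemma 5.** *If $x\sim x'$ and $|x|,|x'|\le\lambda$, then $x$ and $x'$ have a common descendant under $\le2\lambda$-TDs.*

*Proof:* Call two words *confusable* if they have such a common descendant. Concatenating confusable pairs gives a confusable pair. We use induction on $|\operatorname{alph}(x)|$, the case $x=\Lambda$ being trivial.

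Let $y=y_1\cdots y_m$, with $m\le\lambda$ and $\operatorname{alph}(y)\subseteq\operatorname{alph}(x)$. Let $t_i$ be the suffix of $xy_1\cdots y_{i-1}$ after its last $y_i$. Starting from $x$, duplicate $y_it_i$ for $i=1,\dots,m$ in turn. These are $\le2\lambda$-TDs, and they produce
$$xy\,T(x,y),\qquad T(x,y)=t_m\cdots t_1.$$

The corresponding pieces $t_i$ of $T(x,y)$ and $T(x',y)$ are either identical, or equal to $ry_1\cdots y_{i-1}$ and $r'y_1\cdots y_{i-1}$, where $r$ and $r'$ are the suffixes of $x$ and $x'$ after the last $y_i$. The words $r$ and $r'$ are equivalent by (B1) and avoid $y_i$, so they are confusable by induction. Hence $T(x,y)$ and $T(x',y)$ are confusable.

Symmetrically, $x$ has a descendant $T'(x,y)\,yx$, where $T'(x,y)$ and $T'(x',y)$ are confusable. Apply the first construction with $y=x'$ and the second with $y=x$. Then $x$ and $x'$ have the respective descendants
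$$T'(x,x)\;xxx'\;T(x,x')\qquad\text{and}\qquad T'(x',x)\;xx'x'\;T(x',x').$$
The outer parts are confusable, and both middle parts have the descendant $xxx'x'$. ∎

## IV. Error-Correcting Codes

### A. Code construction

For $\gamma=(p,c,s)$, define the *message block*
$$B(\gamma)=0\,p\,c\,s\,0\,c.$$
We use admissible sets of two kinds.

- For $q\ge4$, let $\Gamma\subseteq\{(p,1,s):p,s\in W\}$. Here $W$ consists of pairwise inequivalent words of a common length $h$, each with alphabet $\{2,\dots,q-1\}$ and with $2\ell\ge k-3$.
- For $q=3$ and $k\le5$, let $\Gamma=\{(2,1,2),(1,2,1)\}$ and $h=1$. The blocks are $021201$ and $012102$.

In both cases the blocks have length $2h+4$, and
$$\Phi\big(B(\gamma_1)\cdots B(\gamma_N)\big)=\gamma_1\cdots\gamma_N.\tag{2}$$
Indeed, the spans bounded by $0$ are exactly the substrings $0pcs0$ of the blocks, and no inverse label occurs. For $q\ge4$, this is because the gaps between consecutive $1$'s have the form $s0$ or $0p$, which end or start with $0$. For $q=3$, these gaps are among $20,2,0,02,020,0202$, none of which is equivalent to $202$. The gaps between $2$'s are symmetric.

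The outer code comes from Guruswami and Li [12, Thm. III.2]. For every sufficiently small $\epsilon>0$, they construct explicit binary codes of rate $1-\tilde O(\sqrt\epsilon)$ that are decodable from an $\epsilon$ fraction of insertions and deletions in polynomial time.

**Construction 6.** Take $\Gamma$ as above with $|\Gamma|=2^\rho$, and identify it with $\{0,1\}^\rho$. Encode the message with the outer code, padding with fewer than $\rho$ fixed bits if necessary. Read the result as $o=\gamma_1\cdots\gamma_N\in\Gamma^N$, and store $B(\gamma_1)\cdots B(\gamma_N)$.

An edit may insert a long conjugate into $\Phi$, so its effect need not be local as it is in [4]. The decoder handles this with the following known fact [13], [14]. If $\omega$ is any word in the generators of a free group and their inverses, then $\|\omega\|$ is the least number of letters whose deletion makes $\omega$ equal to $1$. This number is computable in cubic time.

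**Theorem 7.** *Construction 6 corrects any number of duplications and deduplications of length at most $k$, together with $\delta n$ edits for some $\delta>0$, in time polynomial in the lengths of the stored and received words. Consequently,*
$$C_E(q,k)\ge\frac{\rho}{2h+4}.$$

*Proof:* Suppose that at most $t$ edits occur, and set $D=2(q+1)t$. The decoder computes the sequence $\omega$ of labels of the received word. By (B3), this takes polynomial time. By (2) and Theorem 3, $d(\omega,o)\le D$.

Call a word *positive* if it contains no inverse generators. Deleting at most $D$ letters from $\omega o^{-1}$ makes it trivial. Hence deleting at most $D$ letters from $\omega$ makes it equal in $F$ to a positive word.

The decoder finds a smallest set of deletions with this property, and lets $\tilde o$ be the resulting positive word. To do so, note that a word equals a positive word in $F$ exactly when it is a concatenation of generators and trivial words. The task is therefore a shortest-path problem on the prefixes of $\omega$. Passing a generator costs $0$, and passing an arbitrary substring $\omega'$ costs $\|\omega'\|$.

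Now $d(\omega,\tilde o)\le D$, so $\|o\tilde o^{-1}\|\le2D$. Positive words that are equal in $F$ are identical. Thus $o$ and $\tilde o$ become identical after a total of at most $2D$ deletions. Their binary images differ by at most $2D\rho$ insertions and deletions, so the outer decoder succeeds for $t\le\delta n$ if $\delta$ is a small enough multiple of $\epsilon$. Letting $\epsilon\to0$ gives the bound on $C_E$. ∎

### B. Construction of message blocks

We choose $W$ in two ways. The first reaches the largest possible $k$, and the second gives the best rate for large alphabets.

**Lemma 8.** *If $k<k_q$, then $C_E(q,k)$ is at least $1/6$ for $q=3$, at least $1/5$ for $q=4$, and at least $1/10$ for $q\ge5$.*

*Proof:* For $q=3$ we have $\rho=h=1$. For $q=4$, take $W=\{232,323\}$, so that $\rho=2$, $h=3$, and (1) holds for $k\le9$.

Let $q\ge5$. The proof of Lemma 1 gives $\ell(bcbabcac)=8$. Reversing this word and exchanging $b$ and $c$ gives $babcacbc$, which is inequivalent to it by (B1). The two words form a $(3,8,8)$-family.

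Applying Lemma 1 a further $q-5$ times gives a $(q-2,h,h)$-family $W$ with $h=f(q-2)$ and $\log|W|=2^{q-5}$. Since $2h+4=k_q>k$, condition (1) holds. Theorem 7 gives the rate $2\cdot2^{q-5}/k_q=1/10$. ∎

**Lemma 9.** *With $j=q-\log k$, we have $C_E(q,k)\ge\log j-O(j^{-1/3}\log j)$ as $j\to\infty$.*

*Proof:* Let $i=\lfloor\log k\rfloor$, $r=q-2-i$, and $m=\lfloor r^{2/3}\rfloor$, so that $r=j-O(1)$. Divide an alphabet of size $r$ into markers $c_1,\dots,c_m$ and $r-m$ data symbols. Consider the words
$$v\,c_1w_1c_2\cdots w_{m-1}c_m,$$
where $v$ lists the data symbols in a fixed order, and each $w_a$ consists of $m$ distinct data symbols.

Each marker occurs once, so by (B1) the class of such a word determines the class of every $w_a$. It then determines $w_a$ itself, since equivalence preserves the order of first occurrences. We obtain an $(r,h_0,r)$-family of size $M$, where
$$h_0=r+m(m-1),\qquad M\ge(r-2m)^{m(m-1)}.$$

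Applying Lemma 1 $i$ times gives a $(q-2,h,\mu)$-family $W$ of size $M^{2^i}$, with $h+2=2^i(h_0+2)$ and $\mu+2=2^i(r+2)$. Since $2\mu+4\ge2^{i+1}>k$, condition (1) holds. Taking $\rho=\lfloor2\log|W|\rfloor$ in Theorem 7 gives
$$C_E(q,k)\ge\frac{\log M-1}{h_0+2}=\big(1-O(r^{-1/3})\big)\log(r-2m),$$
which proves the claim. ∎

### C. Code rate

We now show that this rate is optimal up to a vanishing term, even for codes that correct only duplications.

**Theorem 10.** *Let $j=q-\log k$. As $j\to\infty$, uniformly in $q$ and $k$,*
$$\log j-O\!\left(\frac{\log j}{j^{1/3}}\right)\le C_E(q,k)\le C_R(q,k)\le C_D(q,k)\le\log j+O\!\left(\frac{\log j}{j}\right).$$

*Proof:* By Lemma 9, only the last inequality remains. Let $m=\lceil j+\log j\rceil$. If $m>q$, it follows from $C_D\le\log q$. Assume therefore that $m\le q$, which implies $k\ge2$, and set $\lambda=\lfloor k/2\rfloor\ge k/3$.

Cut each codeword into blocks of length $\lambda$ and a shorter remainder. If two codewords have equivalent corresponding blocks and equal remainders, they have a common descendant by Lemma 5. Hence
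$$C_D(q,k)\le\frac1\lambda\log N_\lambda,$$
where $N_\lambda$ is the number of $\sim$-classes with $\ell\le\lambda$.

Set $\zeta=1/(m+1)$. Let $T_r$ be the sum of $\zeta^{|x|}$ over all shortest words $x$ over an alphabet of size $r$. Then
$$N_\lambda\le\zeta^{-\lambda}T_q,\qquad T_m\le\frac1{1-m\zeta}=m+1.$$

By (B2), a nonempty shortest word has the form $pabs$ or $pas$, where $p$ is a shortest word avoiding $a$ and $s$ is a shortest word avoiding some symbol $b$. The second form occurs when the prefix and suffix in (B2) overlap. Thus, for $r>m$,
$$T_r\le1+r^2(\zeta+\zeta^2)T_{r-1}^2\le r^2T_{r-1}^2.$$
Iterating and using $m+i\le(m+1)^i$, we get
$$2^{m-q}\log T_q\le\log(m+1)+\sum_{i\ge1}2^{1-i}\log(m+i)\le5\log(m+1).$$
Finally, $2^{q-m}/\lambda\le3\cdot2^{j-m}\le3/j$. Therefore
$$C_D(q,k)\le\left(1+\frac{15}{j}\right)\log(j+\log j+2),$$
as required. ∎

## V. The Threshold

We now show that the range of $k$ in Lemma 8 cannot be extended. Throughout this section, let $L=f(q-2)$ and $k\ge k_q=2L+4$, and write $\equiv$ for $\equiv_k$. A word $u$ is *idempotent* if $uu\equiv u$. Our aim is to prove that every word is idempotent.

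We argue by induction on $q$, so Lemmas 11–13 assume the following.

**(H)** If $x\sim x'$ and these words are not full, then $x\equiv x'$.

**Lemma 11.** *If $x$ is full and $y$ is any word, there are words $y'$ and $y''$ with $xyy'\equiv x\equiv y''yx$. Consequently, if $xy$ is idempotent, then $xyx\equiv x$.*

*Proof:* By symmetry and induction on $|y|$, it suffices to find $y'$ when $y$ is a symbol $c$. Let $bs$ be the shortest full suffix of $x$. By (H), we may replace $s$ by a shortest equivalent word, whose length is at most $f(q-1)\le2L+2$. Then $x$ has a suffix $ct$ of length at most $k$, and $xct\equiv x$.

For the last claim, multiply $xyxy\equiv xy$ on the right by $y'$. ∎

Let $e=01\cdots(q-1)$, which is idempotent. Define the *value* $\langle y\rangle$ of a word $y$ to be the $\equiv$-class of $eye$. By Lemma 11, the values form a group under concatenation, whose identity $1$ is the class of $e$.

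Call a word *tight* if it is full and none of its proper substrings is. A tight word $v$ has the form $zpa$, where $p$ contains neither of the symbols $z,a$. By (H), we have $v\equiv v'$ for a word $v'$ of length at most $L+2$. Since $q\le L+2$, both $ve$ and $ev$ are idempotent. Lemma 11 now gives
$$vev\equiv v,\qquad\langle v\rangle=1,\qquad\langle yvy'\rangle=\langle yv\rangle\langle vy'\rangle,\tag{3}$$
where the last identity follows by replacing $v$ with $vev$.

The spans of a word join its consecutive tight substrings. To see this, let a tight substring start with $z$ and not be the last one. Then $z$ occurs again, and the substring ending at the next $z$ is a span. The shortest full suffix of this span is the next tight substring, since any full substring that starts later must contain a later $z$. Conversely, every span starts with a tight substring.

**Lemma 12.** *A full word $u$ is idempotent if and only if the values of its cyclic spans, taken in order, multiply to $1$.*

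*Proof:* Write $u=\alpha v\beta$, where $v$ is the last tight substring of $u$, and let $X=v\beta\alpha v$. Then $uu=\alpha X\beta$, and the spans of $X$ are the cyclic spans of $u$. Splitting $X$ at its tight substrings by (3) shows that the product in question is $\langle X\rangle$.

If $\langle X\rangle=1$, then $X\equiv veXev\equiv vev\equiv v$, and so $uu\equiv u$.

Conversely, suppose that $\alpha X\beta\equiv\alpha v\beta$. By Lemma 11, choose $\alpha'$ and $\beta'$ with $\alpha'\alpha v\equiv v\equiv v\beta\beta'$. Since $X$ begins and ends with $v$, multiplying by $\alpha'$ on the left and $\beta'$ on the right gives $X\equiv v$. Hence $\langle X\rangle=1$. ∎

**Lemma 13.** *If $q\ge4$, every span has value $1$.*

*Proof:* Consider a span $zwz$. We use induction on $\ell(w)$, and by (H) we may assume that $w$ is shortest.

If
$$|w|\le2L+2-q,\tag{4}$$
then $ezwz$ has length at most $k$ and is idempotent. Lemma 11 gives $\langle zwz\rangle=1$.

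Otherwise, it suffices to find a word $u$ of length at most $k$ that has $zwz$ as a cyclic span exactly once, and whose other cyclic spans have interiors shorter than $w$. Those spans have value $1$ by induction, so Lemma 12 gives the same for $zwz$.

*Case 1: Every symbol of $w$ occurs in it at least twice.* Take $u=wz$, of length at most $f(q-1)+1=2L+3$. Any other cyclic span is bounded by a symbol that occurs at least twice in $u$. Its interior has length at most $|u|-2<|w|$.

In the remaining cases, $w=pcs$, where the symbol $c$ occurs only once. The words $p$ and $s$ are shortest words over $\Delta=\Sigma_q\setminus\{z,c\}$, so $|p|,|s|\le L$.

*Case 2: Both $p$ and $s$ have alphabet $\Delta$, and the first and last occurrences in $w$ of each symbol of $\Delta$ are at distance at least $3$.* Take $u=wzcz$, of length at most $2L+4$. The only cyclic span bounded by $z$ is $zwz$. Those bounded by $c$ have interiors $sz$ and $zp$, which are shorter than $w$.

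A cyclic span bounded by $a\in\Delta$ must contain $z$. It therefore runs from the last $a$ of $w$ around the circle to the first. Its interior omits at least four symbols of $w$ and adds the three symbols $zcz$, so it is shorter than $w$.

*Case 3: Neither of the previous cases applies.* Let $L'=f(q-3)$. Either one of $p,s$ misses a symbol of $\Delta$, or $w=p'acas'$, where $p'$ and $s'$ avoid $z$, $c$, and $a$. Since $L\ge L'+2$, in both situations
$$|w|\le\max\{L+L'+1,\;2L'+3\}=L+L'+1.$$
For $q\ge5$ we have $L=2L'+2$ and $L'\ge q-3$, and so (4) holds.

For $q=4$ we have $|w|\le5$, while (4) covers $|w|\le4$. A shortest word contains no repeat $uu$. Up to renaming, there are five such words of length $5$ on three symbols. For each of them, Table I gives a word $y$ such that $u=wzyz$ has length at most $10$ and all its other cyclic spans have interiors of length at most $4$. ∎

**Table I.** The remaining cases for $q=4$.

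| $w$ | $y$ | Interiors of the other cyclic spans of $wzyz$ |
|---|---|---|
| $abcab$ | $c$ | $bzcz,\ zcza,\ abz,\ zab$ |
| $abcac$ | $bac$ | $czb,\ cacz,\ acza,\ zba,\ zab,\ bac$ |
| $abacb$ | $abc$ | $cbz,\ bcz,\ cza,\ bzab,\ zaba,\ abc$ |
| $abcba$ | $cb$ | $zcbz,\ azc,\ baz,\ bzab$ |
| $abaca$ | $bc$ | $zbcz,\ acaz,\ cza,\ azb,\ zaba$ |

**Theorem 14.** *Let $q\ge3$.*

1. *If $k<k_q$, then $C_R(q,k)\ge C_E(q,k)\ge1/10$.*
2. *If $k\ge k_q$, then $\equiv_k$ coincides with $\sim$. In particular, codes correcting duplications and deduplications of length at most $k$ have size bounded independently of their length, and $C_R(q,k)=0$.*

*Proof:* The first part is Lemma 8. For the second, it suffices to show that every word is idempotent.

For $q=3$, hypothesis (H) holds because deduplications of length at most $2$ reduce every binary word to one of $\Lambda,a,b,ab,ba,aba,bab$, and these are pairwise inequivalent. For $q\ge4$, it holds by induction, since $k_q>k_{q-1}$. So words that are not full are idempotent. For $q\ge4$, full words are idempotent by Lemmas 12 and 13.

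It remains to treat full words for $q=3$. Up to $\equiv$, the tight words are the six permutations of $012$. Up to $\equiv$, a span either has the form $zabz$ and joins $zab$ to $abz$, or has the form $zabaz$ and joins $zab$ to its reversal. The spans of the first kind form two directed triangles. Those of the second kind form three pairs of opposite arcs between the triangles. The cyclic spans of any full word form a closed walk in this graph.

Apply Lemma 12 to the following idempotent words, for every naming $a,b,c$ of the three symbols.

- The word $abac$ shows that opposite arcs have inverse values. We may therefore regard the graph as the edges of a triangular prism.
- The word $abc$ shows that the product around each triangular face is $1$.
- The word $abcacb$ has the closed walk $abc\to bca\to acb\to cba\to abc$. It shows that the product around each quadrilateral face is $1$.

The surface of the prism is simply connected, so the product around every closed walk is $1$. By Lemma 12, every full word is idempotent. ∎

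**Corollary 15.** *Over the DNA alphabet, codes of any rate below $1/5$ bits/symbol can efficiently correct arbitrarily many duplications and deduplications of length at most $9$, together with a linear number of edits. In contrast, any function of words that is unchanged by all duplications of length at most $10$ takes at most $332{,}381$ values.*

*Proof:* The first statement follows from Lemma 8. A function as in the second statement is constant on the classes of $\equiv_{10}$, so Theorem 14 and (B3) apply. ∎

## VI. Conclusion

This paper constructed codes for edits and unlimited tandem duplications of length at most $k$, for every $k<k_q$, by replacing the duplication root with an element of a free group. The codes achieve the capacity $\log(q-\log k)+o(1)$ when $q-\log k$ is large. When deduplications are also allowed, their range of $k$ is the largest possible for every $q\ge3$: at $k=k_q$, the capacity falls from at least $1/10$ to zero.

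Two questions are not settled here. First, Theorem 10 is asymptotic, and we do not claim that the rate $1/5$ is optimal for DNA with $4\le k\le9$. Second, the converse in Theorem 14 uses deduplications. It rules out positive-rate codes based on an invariant of duplication when $k\ge k_q$, but it does not determine the capacity of the channel with only duplications and substitutions in that range.
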